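\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abar}{\bar{a}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\mbar}{\bar{m}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\zbar}{\bar{z}}

\def\seq{\subseteq}
\def\tp{\operatorname{tp}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\kI{\mathfrak{I}}
\def\kM{\mathfrak{M}}
\def\sd{\mathbin{\triangle}}

\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

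\title{Associativity of the Morley product beyond NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that, in any theory, the Morley product of Borel-definable measures is associative on every formula satisfying a weak form of NIP. This covers all Boolean combinations of NIP formulas and binary formulas. We determine exactly which forbidden patterns in the slices of a formula guarantee associativity. We also prove that the convolution product of Gannon, Hoffmann, and Krupi\'{n}ski is associative in NIP theories, which answers a question of theirs.
\end{abstract}

\maketitle

Throughout, $T$ is a complete $\cL$-theory with monster model $\cU$, and $M,N$ are small elementary submodels. For $A\seq\cU$, we write $\kM_x(A)$ for the set of Keisler measures over $A$ in the variables $x$, and identify these with the Radon (i.e., regular Borel) probability measures on $S_x(A)$. Measurability with respect to a Radon measure always refers to its completion. A function is \textbf{universally measurable} if it is measurable with respect to every Radon measure.

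If $\mu\in\kM_x(\cU)$ is $M$-invariant, then each $\cL_M$-formula $\phi(x,y)$ determines a map $F^\phi_\mu\colon \tp(b/M)\mapsto\mu(\phi(x,b))$ on $S_y(M)$. We call $\mu$ \textbf{measurable} over $M$ if all of these maps are universally measurable. This includes the \textbf{Borel-definable} measures, for which the maps are Borel, and hence all invariant measures when $T$ is NIP \cite[Corollary 4.9]{HP}. The \textbf{Morley product} of $\mu$ with a measure $\nu$ is given by
\[
(\mu\otimes\nu)(\phi(x,y))=\int_{S_y(M)}F^\phi_\mu\,d\nu,
\]
and we use this notation whenever $F^\phi_\mu$ is $\nu|_M$-measurable. The value does not change if $M$ is enlarged.

Conant and Gannon \cite{CG} used smooth extensions to prove that
\begin{equation*}
\mu\otimes(\nu\otimes\lambda)=(\mu\otimes\nu)\otimes\lambda\tag{$\dagger$}
\end{equation*}
when $T$ is NIP and $\mu,\nu$ are invariant. Anderson \cite{And} adapted this to continuous logic. For Borel-definable $\mu$ and $\nu$ in an arbitrary theory, Conant, Gannon, and Hanson \cite[Sections 2 and 3]{CGH} proved $(\dagger)$ when $T$ and $M$ are countable, and when $\mu$ or $\nu$ is definable. They also showed that it can fail for the random ternary relation.

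Here we prove $(\dagger)$ one formula at a time, with no assumption on $T$ or $M$. Call an $\cL_{\cU}$-formula $\phi(x,y,z)$ \textbf{relatively NIP} if the following holds for some $M$ containing its parameters (and thus for all larger $M$).
\begin{quote}
If $(c_i)_{i<\omega}$ is indiscernible over $Ma$ and also indiscernible over $Mb$, then the truth value of $\phi(a,b,c_i)$ is eventually constant.
\end{quote}
This is a common weakening of NIP and of indiscernible triviality (for which see \cite{BL}). Our main result, Theorem \ref{thm:main}, states that \emph{if $\mu$ and $\nu$ are measurable, then both sides of $(\dagger)$ are defined and equal on every relatively NIP formula}. It follows that $(\dagger)$ holds in many theories with the independence property, such as all binary theories. It also holds in any theory as soon as \emph{one} of the three measures concentrates on an NIP partial type.

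Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:main} proves the main result. Smooth extensions need not exist in this generality, and we use a symmetrization argument instead. In Section \ref{sec:slices} we classify the forbidden patterns in the slices of $\phi$ that imply $(\dagger)$, and show that $2$-dependence of $T$ does not suffice. In Section \ref{sec:extra} we apply the same method to answer \cite[Question 1.1]{GHK}.

\section{Preliminaries on Radon measures and relative NIP}\label{sec:prelim}

\begin{fact}\label{fact:radon}
Let $X$ and $Y$ be compact Hausdorff spaces.
\begin{enumerate}[$(a)$]
\item Suppose $\pi\colon X\to Y$ is continuous. If $\Lambda$ is a Radon measure on $X$, then $\pi_*\Lambda$ is Radon. A bounded function $f$ on $Y$ is $\pi_*\Lambda$-measurable if and only if $f\circ\pi$ is $\Lambda$-measurable, and then the two integrals agree. If $\pi$ is surjective, every Radon measure on $Y$ has the form $\pi_*\Lambda$.
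\item Given Radon measures $\lambda$ on $X$ and $\lambda'$ on $Y$, the product measure extends uniquely to a Radon measure $\lambda\times\lambda'$ on $X\times Y$. If $g$ is a bounded Borel function on $X\times Y$, then its two partial integrals are Borel functions, and both iterated integrals equal $\int g\,d(\lambda\times\lambda')$.
\end{enumerate}
\end{fact}

For $(a)$, see \cite[418I, 418L]{Fre}; for $(b)$, see \cite[Section 7.4]{Fol}. Products of measures on products of spaces will always be these Radon products.

We write $\E_\sigma$ for the average over $\sigma\in\{-1,1\}^n$. Given $V\seq\{0,1\}^n$, set
\[
\textstyle s_\sigma(V)=\max\limits_{v\in V}\frac1n\sum\limits_{j=1}^n\sigma_jv_j,
\]
with $s_\sigma(\emptyset)=0$. The Sauer--Shelah lemma and Massart's lemma (see \cite[Lemmas 6.10 and 26.8]{SB}) give the following bound.

\begin{fact}\label{fact:VC}
If $V\seq\{0,1\}^n$ shatters no set of $d$ coordinates, then
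\[
\E_\sigma s_\sigma(V)\leq\sqrt{2d\log(n+1)/n}.
\]
\end{fact}

The \textbf{$x$-slices} of a formula $\phi(x,y,z)$ are the formulas $\phi(a,y,z)$ for $a\in\cU^x$, viewed as relations between $y$ and $z$. The $y$-slices and $z$-slices are defined in the same way.

\begin{proposition}\label{prop:examples}
The relatively NIP formulas in the variables $x,y,z$ are closed under Boolean combinations. They include $\phi(x,y,z)$ in each of the following cases:
\begin{enumerate}[$(i)$]
\item all $x$-slices of $\phi$ are NIP, or all $y$-slices of $\phi$ are NIP;
\item $\phi$ is NIP for one of the partitions $(x;yz)$, $(y;xz)$, $(z;xy)$;
\item one of the tuples $x,y,z$ does not occur in $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement is clear. Case $(i)$ holds since an instance of an NIP formula is eventually constant along any sequence that is indiscernible over the parameters of the formula. Each of $(ii)$ and $(iii)$ implies $(i)$.
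\end{proof}

We will use relative NIP in the following finitary form. From now on, $\zbar=(z_1,\ldots,z_n)$ denotes a tuple of $n$ copies of $z$.

\begin{proposition}\label{prop:partition}
Suppose $\phi(x,y,z)$ is relatively NIP, witnessed by $M$. Then there is $d\geq 1$ with the following property. For every $n$, there are finite partitions $\cA$ of $\cU^{x\zbar}$ and $\cB$ of $\cU^{y\zbar}$ into $\cL_M$-formulas such that, for all $\alpha\in\cA$ and $\beta\in\cB$, the set of truth patterns
\[
V_{\alpha,\beta}=\big\{(\phi(a,b,c_j))_{j\leq n}:\ \cU\models\alpha(a,\cbar)\wedge\beta(b,\cbar)\big\}\seq\{0,1\}^n
\]
shatters no set of $d$ coordinates.
\end{proposition}
\begin{proof}
Say that a pair $(P,Q)\in S_{xz_1\ldots z_d}(M)\times S_{yz_1\ldots z_d}(M)$ \emph{allows} $v\in\{0,1\}^d$ if $P\cup Q$ is consistent with the statement that $\phi(x,y,z_j)$ has truth value $v_j$ for all $j\leq d$.

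Suppose that for every $d$ some pair allows every $v$. Fix $k\geq 1$ and a finite set $\Delta$ of $\cL_M$-formulas, and take such a pair with $d$ large. By Ramsey's theorem, there is a subsequence of $z_1,\ldots,z_d$ of length $k$ that is $\Delta$-indiscernible over $x$ according to $P$, and $\Delta$-indiscernible over $y$ according to $Q$. We may choose $v$ to alternate along this subsequence. By compactness, this contradicts relative NIP.

So there is $d$ such that every pair fails to allow some $v$. For each pair, this failure is witnessed by formulas $\alpha_0\in P$ and $\beta_0\in Q$. Finitely many of the resulting clopen rectangles $[\alpha_0]\times[\beta_0]$ cover the space of pairs. Given $n$, let $\cA$ be the set of atoms of the Boolean algebra generated by the formulas $\alpha_0(x,z_{j_1},\ldots,z_{j_d})$, for these finitely many $\alpha_0$ and all $j_1<\ldots<j_d\leq n$. Define $\cB$ similarly. If $\alpha\in\cA$, $\beta\in\cB$, and $j_1<\ldots<j_d$, then for one of the chosen rectangles, $\alpha$ implies $\alpha_0(x,z_{j_1},\ldots,z_{j_d})$ and $\beta$ implies $\beta_0(y,z_{j_1},\ldots,z_{j_d})$. So $V_{\alpha,\beta}$ misses a pattern on these coordinates.
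\end{proof}

\section{Associativity}\label{sec:main}

We first restate $(\dagger)$ as a property of a function of $\lambda$. Suppose $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ are measurable over $M$. For any $\Lambda\in\kM_w(M)$, the integral defining the Morley product gives a measure $\mu\otimes\Lambda\in\kM_{xw}(M)$, and similarly for $\nu$. So for each $\cL_M$-formula $\phi(x,y,z)$, we have a function
\[
\Phi^\phi_{\mu,\nu}\colon\kM_z(M)\to[0,1],\qquad \Phi^\phi_{\mu,\nu}(\lambda)=(\mu\otimes(\nu\otimes\lambda))(\phi(x,y,z)).
\]
We write $\delta_r$ for the Dirac measure at a type $r$.

\begin{remark}\label{rem:basic}
Let $\mu$, $\nu$, $\Lambda$, and $\phi$ be as above.
\begin{enumerate}[$(a)$]
\item The restriction of $\mu\otimes\Lambda$ to $w$ is $\Lambda$. If $w'$ is a subtuple of $w$, then the restriction of $\mu\otimes\Lambda$ to $xw'$ is $\mu\otimes(\Lambda|_{w'})$, by Fact \ref{fact:radon}$(a)$.
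\item For any $\cL_M$-formulas $\alpha(x,w)$ and $\beta(y,w)$,
\[
(\mu\otimes(\nu\otimes\Lambda))(\alpha\wedge\beta)=\int_{S_w(M)}F^\alpha_\mu F^\beta_\nu\,d\Lambda.
\]
Indeed, let $\pi\colon S_{yw}(M)\to S_w(M)$ be the restriction map. The Borel measures $B\mapsto(\nu\otimes\Lambda)([\beta]\cap\pi^{-1}(B))$ and $B\mapsto\int_BF^\beta_\nu\,d\Lambda$ are bounded above by $\Lambda$, and so are Radon. They agree on clopen sets, and so are equal. Now integrate $F^\alpha_\mu$ against each of them.
\item For $r\in S_z(M)$, we have $\Phi^\phi_{\mu,\nu}(\delta_r)=F^\phi_{\mu\otimes\nu}(r)$. Indeed, if $c\models r$ and $Mc\seq N$, then the continuous map $\tp(b/N)\mapsto\tp(b,c/M)$ pushes $\nu|_N$ forward to $\nu\otimes\delta_r$, and pulls $F^\phi_\mu$ back to $F^{\phi(x,y,c)}_\mu$.
\end{enumerate}
\end{remark}

\begin{definition}$~$
\begin{enumerate}
\item A bounded function $\Phi\colon\kM_z(M)\to\R$ is \textbf{barycentric} if $r\mapsto\Phi(\delta_r)$ is universally measurable and $\Phi(\lambda)=\int\Phi(\delta_r)\,d\lambda(r)$ for all $\lambda\in\kM_z(M)$.
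\item An $\cL_{\cU}$-formula $\phi(x,y,z)$ is \textbf{associative} if $\Phi^\phi_{\mu,\nu}$ is barycentric whenever $\phi$ is over $M$ and $\mu,\nu$ are measurable over $M$.
\end{enumerate}
\end{definition}

By Remark \ref{rem:basic}$(c)$, $\phi$ is associative precisely when both sides of $(\dagger)$ are defined and equal on $\phi$, for all measurable $\mu,\nu$ and all $\lambda$. By Fact \ref{fact:radon}$(a)$, we are free to enlarge $M$ when checking this.

To motivate the proof, suppose $\mu$ and $\nu$ are types $p$ and $q$, and that $\Phi^\phi_{p,q}$ is $1$ at every Dirac measure but $0$ at $\lambda$. Informally, $\phi(x,b,c)$ then belongs to $p$ if we pick $c$ first and realize $q$ over it, but not if we pick $b$ first and then sample $c$ according to $q\otimes\lambda$. By picking some of $c_1,\ldots,c_n$ before $b$ and the others afterwards, we could produce any truth pattern. This should contradict Proposition \ref{prop:partition}, provided that the distribution of the cell $\alpha\wedge\beta$ does not depend on the order of our choices.

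The next lemma makes this precise. The averaging over signs comes from the symmetrization argument of Vapnik and Chervonenkis \cite{VC}. Deducing measurability from a failure of shattering is in the spirit of Talagrand \cite{Tal}, whose theory was applied to Keisler measures by Khanaki \cite{Kh}. Given $\Lambda\in\kM_{\zbar}(M)$, let $\Lambda_j\in\kM_z(M)$ denote its restriction to $z_j$.

\begin{lemma}\label{lem:key}
Let $\Phi\colon\kM_z(M)\to\R$ be bounded. Suppose that for every $\epsilon>0$ there are $n\geq 1$ and universally measurable functions $G_\sigma\colon S_{\zbar}(M)\to[-1,1]$, for $\sigma\in\{-1,1\}^n$, such that:
\begin{enumerate}[$(i)$]
\item $\E_\sigma G_\sigma\leq\epsilon$ everywhere, and
\item $\frac1n\sum_{j=1}^n\sigma_j\Phi(\Lambda_j)\leq\int G_\sigma\,d\Lambda$ for all $\sigma$ and all $\Lambda\in\kM_{\zbar}(M)$.
\end{enumerate}
Then $\Phi$ is barycentric.
\end{lemma}
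\begin{proof}
Set $Z=S_z(M)$ and $H(r)=\Phi(\delta_r)$. Fix $\lambda\in\kM_z(M)$, and let
\[
\textstyle I=\inf\{\int h\,d\lambda:h\text{ is bounded and Borel, and }h\geq H\}
\]
be the upper integral of $H$. It is enough to prove $I\leq\Phi(\lambda)$. Indeed, $-\Phi$ satisfies the same hypotheses with $G_{-\sigma}$ in place of $G_\sigma$, and so the lower integral of $H$ will be at least $\Phi(\lambda)$. Then $H$ is $\lambda$-measurable with integral $\Phi(\lambda)$.

Fix $\epsilon>0$, and let $n$ and $G_\sigma$ be as in the statement. Our first step is to replace $G_\sigma$ with a Borel function on $Z^n$. The restriction map $\pi\colon S_{\zbar}(M)\to Z^n$ is continuous and surjective, so there is $\Lambda^*\in\kM_{\zbar}(M)$ with $\pi_*\Lambda^*=\lambda^n$. Partition $S_{\zbar}(M)$ into finitely many $\Lambda^*$-measurable sets on which every $G_\sigma$ varies by at most $\epsilon$. By inner regularity, there are nonempty compact sets $K_1,\ldots,K_m$, each contained in one piece of the partition, whose union has $\Lambda^*$-measure at least $1-\epsilon$. Let $K_{m+1}=S_{\zbar}(M)$. The Borel sets
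\[
\textstyle D_i=\pi(K_i)\setminus\bigcup_{l<i}\pi(K_l)\qquad(1\leq i\leq m+1)
\]
partition $Z^n$, and $\lambda^n(D_{m+1})\leq\epsilon$. Let $g_\sigma\colon Z^n\to[-1,1]$ take the constant value $\sup_{K_i}G_\sigma$ on $D_i$. Evaluating $(i)$ at one point of each $K_i$, we see that $\E_\sigma g_\sigma\leq2\epsilon$ outside of $D_{m+1}$. Therefore
\begin{equation}\label{eq:small}
\E_\sigma\int g_\sigma\,d\lambda^n\leq3\epsilon.
\end{equation}

\noindent\emph{Claim}: If $\kappa$ is a Radon probability measure on $Z^n$ with marginals $\kappa_1,\ldots,\kappa_n$, then $\frac1n\sum_j\sigma_j\Phi(\kappa_j)\leq\int g_\sigma\,d\kappa$ for all $\sigma$.

\noindent\emph{Proof:}
The restriction of $\kappa$ to $D_i$ may be viewed as a Radon measure on $\pi(K_i)$. By Fact \ref{fact:radon}$(a)$, it lifts to a Radon measure on $K_i$. Let $\Lambda\in\kM_{\zbar}(M)$ be the sum of these lifts. Then $\pi_*\Lambda=\kappa$, so $\Lambda_j=\kappa_j$ for all $j$. Moreover, $\int G_\sigma\,d\Lambda\leq\int g_\sigma\,d\kappa$ by the definition of $g_\sigma$. Now apply $(ii)$.\claim
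\medskip

Fix $\sigma$, and let $J=\{j:\sigma_j=1\}$. Let $h\colon Z^J\to[-1,1]$ be obtained by integrating $g_\sigma$ against $\lambda$ in the coordinates outside of $J$. By Fact \ref{fact:radon}$(b)$, $h$ is Borel and $\int h\,d\lambda^J=\int g_\sigma\,d\lambda^n$. Given $\rbar\in Z^J$, apply the Claim to the product measure whose $j$th factor is $\delta_{r_j}$ if $j\in J$, and $\lambda$ otherwise. This yields
\[
\sum_{j\in J}H(r_j)-(n-|J|)\Phi(\lambda)\leq n\,h(\rbar)\qquad\text{for every }\rbar\in Z^J.
\]
If all coordinates but one, say $r_j$, are held fixed, then this inequality exhibits a bounded Borel majorant of $H$. So it remains true when $H(r_j)$ is replaced by $I$ and $h$ is replaced by its integral in $r_j$. The new right side is Borel in the remaining coordinates, by Fact \ref{fact:radon}$(b)$. Repeating this for each $j\in J$, we obtain
\[
|J|\,I-(n-|J|)\Phi(\lambda)\leq n\int g_\sigma\,d\lambda^n.
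\]
Finally, average over $\sigma$. Since $\E_\sigma|J|=n/2$, it follows from \eqref{eq:small} that $I-\Phi(\lambda)\leq6\epsilon$. Letting $\epsilon$ tend to $0$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
In any theory, every relatively NIP formula $\phi(x,y,z)$ is associative. In other words, if $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ are measurable, then $F^\phi_{\mu\otimes\nu}$ is universally measurable and, for all $\lambda\in\kM_z(\cU)$,
\[
(\mu\otimes(\nu\otimes\lambda))(\phi(x,y,z))=((\mu\otimes\nu)\otimes\lambda)(\phi(x,y,z)).
\]
\end{theorem}
\begin{proof}
Choose $M$ witnessing relative NIP, over which $\mu$ and $\nu$ are measurable. We check the hypotheses of Lemma \ref{lem:key} for $\Phi=\Phi^\phi_{\mu,\nu}$. Let $d$ be as in Proposition \ref{prop:partition}. Given $\epsilon>0$, choose $n$ with $\sqrt{2d\log(n+1)/n}\leq\epsilon$, and let $\cA$ and $\cB$ be the corresponding partitions. Define
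\[
G_\sigma=\sum_{\alpha\in\cA}\sum_{\beta\in\cB}s_\sigma(V_{\alpha,\beta})\,F^\alpha_\mu F^\beta_\nu.
\]
The functions $F^\alpha_\mu F^\beta_\nu$ on $S_{\zbar}(M)$ are nonnegative and universally measurable, and they sum to $1$. So $G_\sigma$ is universally measurable with values in $[-1,1]$, and $(i)$ follows from Fact \ref{fact:VC}. For $(ii)$, fix $\Lambda\in\kM_{\zbar}(M)$ and let $\Omega=\mu\otimes(\nu\otimes\Lambda)$. Then
\[
\frac1n\sum_{j=1}^n\sigma_j\Phi(\Lambda_j)=\frac1n\sum_{j=1}^n\sigma_j\Omega(\phi(x,y,z_j))\leq\sum_{\alpha,\beta}s_\sigma(V_{\alpha,\beta})\,\Omega(\alpha\wedge\beta)=\int G_\sigma\,d\Lambda.
\]
Here the two equalities come from parts $(a)$ and $(b)$ of Remark \ref{rem:basic}. The inequality holds since, on the cell $\alpha\wedge\beta$, the truth pattern of $(\phi(x,y,z_j))_{j\leq n}$ lies in $V_{\alpha,\beta}$.
\end{proof}

\begin{corollary}\label{cor:theories}
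Suppose every $\cL_{\cU}$-formula $\phi(x,y,z)$ is relatively NIP. Then, for any $M$, the global measures that are measurable over $M$ are closed under the Morley product. Moreover, $(\dagger)$ holds whenever $\mu$ and $\nu$ are measurable.
\end{corollary}

When $T$ is NIP, this recovers the main theorem of \cite{CG}. By Proposition \ref{prop:examples}, the corollary applies more generally if every formula is a Boolean combination of NIP formulas and formulas in at most two singleton variables. By quantifier elimination, examples with the independence property include the random graph, the Henson graphs, and the generic partial order. Another example is an infinite-dimensional symplectic space over a finite field: linear equations are stable, and the other atomic formulas are Boolean combinations of binary ones by bilinearity.

We can also move the NIP assumption from the theory to any one of the measures. A partial type $\Sigma(u)$ is \textbf{NIP} if, for every $\cL_{\cU}$-formula $\psi(u,w)$, there is a finite conjunction $\theta(u)$ of formulas in $\Sigma$ such that $\theta(u)\wedge\psi(u,w)$ is NIP.

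\begin{corollary}\label{cor:one}
Let $T$ be arbitrary, and suppose $\mu$ and $\nu$ are measurable. If one of $\mu$, $\nu$, $\lambda$ concentrates on an NIP partial type, then $(\mu\otimes\nu)\otimes\lambda$ is defined and $(\dagger)$ holds.
\end{corollary}
\begin{proof}
Fix $\phi(x,y,z)$. There is a formula $\theta$, in one of the tuples $x,y,z$ and of measure $1$ for the corresponding measure, such that $\theta\wedge\phi$ satisfies Proposition \ref{prop:examples}$(ii)$. So $\theta\wedge\phi$ is associative. The functions $\Phi^\phi_{\mu,\nu}$ and $\Phi^{\theta\wedge\phi}_{\mu,\nu}$ agree at $\lambda$, and at $\delta_r$ for $\lambda$-almost all $r$. The result follows.
\end{proof}

\section{Forbidden patterns in slices}\label{sec:slices}

A formula $\psi(x,y)$ \textbf{contains} a finite bipartite graph $(U,V,E)$ if there are distinct $(a_u)_{u\in U}$ and distinct $(b_v)_{v\in V}$ such that $\psi(a_u,b_v)$ holds exactly when $(u,v)\in E$. Otherwise, $\psi$ \textbf{omits} the graph. A formula is NIP if and only if it omits some finite bipartite graph. It is therefore natural to ask exactly which graphs must be omitted, and from which slices, to ensure associativity.

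Given $R\in\{=,\neq,\geq\}$, call a finite bipartite graph $(U,V,E)$ an \textbf{$R$-graph} if there are $f\colon U\to\N$ and $g\colon V\to\N$ with $E=\{(u,v):f(u)\mathrel{R}g(v)\}$.

\begin{theorem}\label{thm:slices}
Let $\cF_x$, $\cF_y$, and $\cF_z$ be (possibly empty) sets of finite bipartite graphs. The following are equivalent.
\begin{enumerate}[$(i)$]
\item In every theory, if the $x$-slices, $y$-slices, and $z$-slices of $\phi(x,y,z)$ omit all graphs in $\cF_x$, $\cF_y$, and $\cF_z$, respectively, then $\phi$ is associative.
\item Either $\cF_x\cup\cF_y\neq\emptyset$, or $\cF_z$ includes an $R$-graph for each $R\in\{=,\neq,\geq\}$.
\end{enumerate}
\end{theorem}

One example accounts for all of the failures. Like the example in \cite[Section 3]{CGH}, it exploits an uncountable union of null formulas. Consider the class of finite two-sorted structures $(Y,Z)$ with a ternary relation $x\leq_zy$ such that, for each $c\in Z$, $\leq_c$ is a total preorder on $Y$. Since total preorders have disjoint amalgamation, this is a Fra\"{i}ss\'{e} class. Let $T_0$ be the theory of its limit, which has quantifier elimination. We write $x\sim_zy$ for $x\leq_zy\wedge y\leq_zx$.

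\begin{proposition}\label{prop:example}
In $T_0$, there are a global type $q$ in the sort $Y$ and a global measure $\lambda$ in the sort $Z$ such that $q$ and $q\otimes q$ are Borel-definable, and
\[
((q_x\otimes q_y)\otimes\lambda)(x\sim_zy)=1\qquad\text{while}\qquad(q_x\otimes(q_y\otimes\lambda))(x\geq_zy)=0.
\]
So none of the formulas $x\sim_zy$, $x\not\sim_zy$, and $x\geq_zy$ is associative.
\end{proposition}
\begin{proof}
Let $M$ contain distinct elements $(m_t)_{t\in2^\omega}$ of the sort $Y$. For $s,t\in2^\omega$, let $\ell(s,t)\leq\omega$ be the length of their longest common initial segment. Define a total preorder $\preceq_s$ on $2^\omega$ by setting $t\preceq_su$ if $\ell(s,t)\leq\ell(s,u)$. Its unique maximum is $s$. For $t\neq u$, whether $t\preceq_su$ holds depends only on the first $\ell(t,u)+1$ digits of $s$. So $s\mapsto{\preceq_s}$ is a homeomorphism from $2^\omega$ onto a closed set of relations.

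Let $C$ be the set of $r\in S_z(M)$ for which there is some $s=s(r)\in 2^\omega$ such that, for all $t$ and $u$, $r$ contains $m_t\leq_zm_u$ if and only if $t\preceq_su$. Then $C$ is closed, and $r\mapsto s(r)$ is a continuous surjection from $C$ to $2^\omega$. By Fact \ref{fact:radon}$(a)$, there is $\lambda\in\kM_z(\cU)$ such that $\lambda|_M$ concentrates on $C$ and pushes forward to the coin-tossing measure on $2^\omega$.

Let $q(y)$ be the type of a new element, placed in each $\leq_c$ as follows. If $r=\tp(c/M)$ lies in $C$, then $y\sim_cm_{s(r)}$. Otherwise, $y$ is strictly above all of $Y(\cU)$. This determines a complete $M$-invariant type. For $b\in Y(\cU)$ and $c\in Z(\cU)$,
\begin{align*}
(y\geq_cb)\in q\quad&\Leftrightarrow\quad\tp(c/M)\notin C,\text{ or }b\leq_cm_t\text{ for some }t;\\
(y\leq_cb)\in q\quad&\Leftrightarrow\quad\tp(c/M)\in C,\text{ and }m_t\leq_cb\text{ for all }t.
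\end{align*}
The first condition on $\tp(b,c/M)$ is open and the second is closed. So $q$ is Borel-definable by quantifier elimination. The type $q_x\otimes q_y$ contains $x\neq y$ and every formula $x\geq_cy$, and it contains $x\leq_cy$ if and only if $\tp(c/M)\in C$. So it is also Borel-definable, and $((q_x\otimes q_y)\otimes\lambda)(x\sim_zy)=\lambda|_M(C)=1$.

On the other hand, $(q_x\otimes(q_y\otimes\lambda))(x\geq_zy)$ is the $(q_y\otimes\lambda)$-measure of
\[
\{p\in S_{yz}(M):p|_z\notin C\}\cup\bigcup_{t\in2^\omega}[y\leq_zm_t].
\]
The first set is null, and $(q_y\otimes\lambda)(y\leq_zm_t)=\lambda|_M(\{r\in C:s(r)=t\})=0$ for each $t$. For a Radon measure, any union of open null sets is null.
\end{proof}

\begin{remark}
The theory $T_0$ is $2$-dependent. Indeed, it has $2^{O(n^2\log n)}$ types of $n$-tuples, whereas a formula encoding all finite $3$-partite $3$-uniform hypergraphs would produce $2^{n^3}$ types of tuples of length $O(n)$. So $2$-dependence cannot replace the hypothesis of Corollary \ref{cor:theories}. Note also that the $z$-slices of $x\sim_zy$ are stable, so Proposition \ref{prop:examples}$(i)$ has no analogue for $z$-slices.
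\end{remark}

For the other direction of Theorem \ref{thm:slices}, we need two lemmas. Let $K_{t,t}$ denote the complete bipartite graph with $t$ vertices on each side.

\begin{lemma}\label{lem:sparse}
If every $z$-slice of $\phi(x,y,z)$ omits $K_{t,t}$, then $\phi$ is associative.
\end{lemma}
\begin{proof}
Fix $\mu$ and $\nu$ measurable over $M$. We may assume that $M$ contains the countably many points of positive $\mu$-measure or $\nu$-measure. Then $\mu$ is a countable convex combination of Dirac measures at points of $M$ and (possibly) a measure vanishing on points, which is again measurable over $M$. The same is true of $\nu$, and $\Phi^\phi_{\mu,\nu}$ decomposes accordingly. Since $[0,1]$-valued barycentric functions are closed under countable convex combinations, we can treat the pieces separately. If $\mu$ is the Dirac measure at $a$, or $\nu$ is the Dirac measure at $b$, then we may replace $\phi$ by $\phi(a,y,z)$ or $\phi(x,b,z)$ and apply Theorem \ref{thm:main}.

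So assume $\mu$ and $\nu$ vanish on points. Given $\lambda\in\kM_z(M)$ and $n\geq1$, let
\[
\Omega=\mu_{x_1}\otimes\ldots\otimes\mu_{x_n}\otimes\nu_{y_1}\otimes\ldots\otimes\nu_{y_n}\otimes\lambda,
\]
where the product is bracketed from the right. By Remark \ref{rem:basic}$(a)$, $\Omega(\phi(x_i,y_j,z))=\Phi^\phi_{\mu,\nu}(\lambda)$ for all $i,j$, and $\Omega(x_i=x_j)=\Omega(y_i=y_j)=0$ for $i\neq j$. Thus $n^2\Phi^\phi_{\mu,\nu}(\lambda)$ is the expected number of edges in a random $K_{t,t}$-free bipartite graph with $n$ vertices on each side. Any such graph has $O(n^{2-1/t})$ edges by \cite{KST}. So $\Phi^\phi_{\mu,\nu}$ is identically $0$.
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose $\psi(x,y)$ omits an $R$-graph for each $R\in\{=,\neq,\geq\}$. Then there is a finite disjunction $\theta(x,y)$ of $\cL_{\cU}$-formulas of the form $\alpha(x)\wedge\beta(y)$ such that $\psi\sd\theta$ omits $K_{t,t}$ for some $t$.
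\end{lemma}
\begin{proof}
A formula with the order property contains every $\geq$-graph, so $\psi$ is stable. Fix an $\aleph_1$-saturated model $N$ containing its parameters. Every $p\in S_x(N)$ and $q\in S_y(N)$ have $\psi$-definitions $d_p\psi(y)$ and $d_q\psi(x)$ over $N$, and $d_p\psi\in q$ if and only if $d_q\psi\in p$ (see \cite[Section 1.2]{Pil}). Let $\psi(p,q)$ denote this truth value, which is continuous in each argument separately. If $a\models p$, $b\models q$, and $\tp(a/Nb)$ is finitely satisfiable in $N$, then $\psi(a,b)$ has truth value $\psi(p,q)$, since $\psi(x,b)$ and $d_q\psi(x)$ agree on $N$.

Let $P\seq S_x(N)$ and $Q\seq S_y(N)$ be the closed sets of types not realized in $N$. Suppose the matrix $(\psi(p,q))_{p\in P,q\in Q}$ has infinitely many distinct rows. By \cite[Corollary 2.4]{DOOV}, for every $n$, a $\{0,1\}$-matrix with enough distinct rows has, up to permuting rows and columns, a submatrix equal to the matrix of $=$, $\neq$, or $\geq$ on $\{0,\ldots,n\}$. So there is $R$ such that, for all $n$, we have $p_0,\ldots,p_n\in P$ and $q_0,\ldots,q_n\in Q$ with $\psi(p_i,q_j)\Leftrightarrow i\mathrel{R}j$. Consider an $R$-graph given by $f$ and $g$, and take $n$ bounding these functions. Choose distinct $b_v\models q_{g(v)}$. Then successively choose $a_u\models p_{f(u)}$ so that its type over $N$ and all previous choices is finitely satisfiable in $N$. The $a_u$ are distinct since they lie outside of $N$. Thus $\psi$ contains every $R$-graph, which is a contradiction.

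So the matrix has finitely many distinct rows. Each row defines a clopen subset of $Q$. The set of $p$ with a given row is clopen in $P$, since finitely many columns distinguish the rows. Hence there is $\theta$ over $N$, of the required form, which agrees with $\psi(p,q)$ on $P\times Q$. If $\psi\sd\theta$ contains every $K_{t,t}$, then it holds on $A\times B$ for some infinite $A\seq N^x$ and $B\seq N^y$. Choose $b\notin N^y$ with $\tp(b/N)$ finitely satisfiable in $B$, and then $a\notin N^x$ with $\tp(a/Nb)$ finitely satisfiable in $A$. Then $\psi\sd\theta$ holds of $(a,b)$, contrary to the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
$(i)\Rightarrow(ii)$. The $z$-slices of $x\sim_zy$, $x\not\sim_zy$, and $x\geq_zy$ contain only $=$-graphs, $\neq$-graphs, and $\geq$-graphs, respectively. So if $(ii)$ fails, then one of these formulas refutes $(i)$, by Proposition \ref{prop:example}.

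$(ii)\Rightarrow(i)$. If $\cF_x\cup\cF_y\neq\emptyset$, apply Proposition \ref{prop:examples}$(i)$ and Theorem \ref{thm:main}. Otherwise, Lemma \ref{lem:structure} applies to every $z$-slice of $\phi$. By compactness, one value of $t$ and instances of finitely many formulas suffice for all slices. Coding these formulas into one, we obtain a finite disjunction $\theta(x,y,w)$ of formulas $\alpha(x,w)\wedge\beta(y,w)$ such that $\cU\models\forall z\exists w\,\chi(z,w)$, where $\chi(z,w)$ says that $\phi(x,y,z)\sd\theta(x,y,w)$ omits $K_{t,t}$ as a relation between $x$ and $y$.

Now regard $zw$ as the third tuple of variables. The formula $\chi\wedge\theta$ is associative by Proposition \ref{prop:examples} and Theorem \ref{thm:main}. The formulas $\chi\wedge\phi\wedge\neg\theta$ and $\chi\wedge\neg\phi\wedge\theta$ are associative by Lemma \ref{lem:sparse}. By additivity, so is $\chi\wedge\phi$. If $\lambda'\in\kM_{zw}(M)$ concentrates on $\chi$ (for instance, if it is the Dirac measure at a type containing $\chi$), then $\Phi^{\chi\wedge\phi}_{\mu,\nu}(\lambda')=\Phi^\phi_{\mu,\nu}(\lambda'|_z)$ by Remark \ref{rem:basic}$(a)$. Applying Fact \ref{fact:radon}$(a)$ to the surjection $[\chi]\to S_z(M)$, we conclude that $\Phi^\phi_{\mu,\nu}$ is barycentric.
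\end{proof}

\section{Final Remarks}\label{sec:extra}

\subsection{Convolution of invariant measures}
Assume $T$ is NIP, and let $\mbar$ enumerate $M$. Let $\kI$ be the set of $M$-invariant measures in $\kM_{\xbar}(\cU)$ that concentrate on $\tp(\mbar/\emptyset)$. These are Borel-definable over $M$. Gannon, Hoffmann, and Krupi\'{n}ski \cite{GHK} introduced a binary operation $*$ on $\kI$, which generalizes convolution on definable groups. We recall the definition in a convenient form (see also \cite[Section 2]{HR}).

For $\nu\in\kI$ and a finite tuple $z$, define $K_\nu\colon\kM_z(M)\to\kM_z(M)$ by
\[
(K_\nu\lambda)(\psi(\mbar,z))=(\nu\otimes\lambda)(\psi(\xbar,z)),
\]
where $\psi(\xbar,z)$ ranges over $\cL$-formulas. This is well-defined since $\nu$ concentrates on $\tp(\mbar/\emptyset)$. Then, for $c\in\cU^z$ and $r=\tp(c/M)$,
\[
(\mu*\nu)(\psi(\xbar,c))=(\mu\otimes K_\nu\delta_r)(\psi(\xbar,z))=(K_\mu K_\nu\delta_r)(\psi(\mbar,z)).
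\]
It is shown in \cite{GHK} that $*$ is associative on types, on definable measures, on measures finitely satisfiable in $M$, and on all of $\kI$ when $T$ and $M$ are countable. The general case is \cite[Question 1.1]{GHK}.

\begin{theorem}\label{thm:conv}
If $T$ is NIP, then $K_{\mu*\nu}=K_\mu K_\nu$ for all $\mu,\nu\in\kI$. Consequently, $*$ is associative on $\kI$.
\end{theorem}
\begin{proof}
Fix an $\cL$-formula $\psi(\xbar,z)$, and let $\Phi(\lambda)=(K_\mu K_\nu\lambda)(\psi(\mbar,z))$. We apply Lemma \ref{lem:key}. For $\cbar\in\cU^{\zbar}$, let $V(\cbar)\seq\{0,1\}^n$ be the set of truth patterns $(\psi(\abar,c_j))_{j\leq n}$ with $\abar\in\cU^{\xbar}$. Set $G_\sigma(\tp(\cbar/M))=s_\sigma(V(\cbar))$. Note that $G_\sigma$ is a linear combination of indicator functions of formulas \emph{without parameters}. Since $\psi$ is NIP, condition $(i)$ of the lemma holds for large $n$ by Fact \ref{fact:VC}.

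For $(ii)$, fix $\Lambda\in\kM_{\zbar}(M)$ and let $\Lambda'=K_\mu K_\nu\Lambda$. By Remark \ref{rem:basic}$(a)$, we have $\Lambda'_j=K_\mu K_\nu\Lambda_j$, and $\Lambda'$ agrees with $\Lambda$ on formulas without parameters. So
\[
\frac1n\sum_{j=1}^n\sigma_j\Phi(\Lambda_j)=\frac1n\sum_{j=1}^n\sigma_j\Lambda'(\psi(\mbar,z_j))\leq\int G_\sigma\,d\Lambda'=\int G_\sigma\,d\Lambda.
\]
Thus $\Phi$ is barycentric. Since $\Phi(\delta_r)=F^\psi_{\mu*\nu}(r)$ by the definition of $*$, we have
\[
(K_\mu K_\nu\lambda)(\psi(\mbar,z))=\int_{S_z(M)}F^\psi_{\mu*\nu}\,d\lambda=(K_{\mu*\nu}\lambda)(\psi(\mbar,z))
\]
for all $\lambda$. This proves the first statement. For $\mu,\nu,\eta\in\kI$, it follows that $K_{(\mu*\nu)*\eta}=K_\mu K_\nu K_\eta=K_{\mu*(\nu*\eta)}$. Finally, any $\xi\in\kI$ is determined by the maps $K_\xi$, since $\xi(\psi(\xbar,c))=(K_\xi\delta_{\tp(c/M)})(\psi(\mbar,z))$.
\end{proof}

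\subsection{Remaining questions}
Theorem \ref{thm:slices} is a complete answer for hypotheses given by forbidden graphs in slices. We do not have a characterization of the \emph{theories} in which $(\dagger)$ always holds. Corollary \ref{cor:theories} and Proposition \ref{prop:example} show that this class properly contains the NIP theories and does not contain all $2$-dependent theories. Also, when $\mu$ and $\nu$ are Borel-definable and $\phi$ is relatively NIP, we have shown that $F^\phi_{\mu\otimes\nu}$ is universally measurable, which is all that the Morley product requires. We do not know whether it must be Borel.

\begin{thebibliography}{99}

\bibitem{And}
Aaron Anderson, \emph{Generically stable measures and distal regularity in continuous logic}, arXiv 2310.06787, 2023.

\bibitem{BL}
Samuel Braunfeld and Michael~C. Laskowski, \emph{Characterizations of monadic {NIP}}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 948--970.

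\bibitem{CG}
Gabriel Conant and Kyle Gannon, \emph{Associativity of the {M}orley product of invariant measures in {NIP} theories}, arXiv 2104.08298, 2021.

\bibitem{CGH}
Gabriel Conant, Kyle Gannon, and James Hanson, \emph{Keisler measures in the wild}, Model Theory \textbf{2} (2023), no.~1, 1--67.

\bibitem{DOOV}
Guoli Ding, Bogdan Oporowski, James Oxley, and Dirk Vertigan, \emph{Unavoidable minors of large $3$-connected binary matroids}, J. Combin. Theory Ser. B \textbf{66} (1996), no.~2, 334--360.

\bibitem{Fol}
Gerald~B. Folland, \emph{Real analysis}, second ed., John Wiley \& Sons, New York, 1999.

\bibitem{Fre}
David~H. Fremlin, \emph{Measure theory, Vol.~4: Topological measure spaces}, Torres Fremlin, Colchester, 2006.

\bibitem{GHK}
Kyle Gannon, Daniel~Max Hoffmann, and Krzysztof Krupi\'{n}ski, \emph{Convolution semigroups for automorphism dynamics}, arXiv 2507.23503, 2025.

\bibitem{HR}
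Daniel~Max Hoffmann and Tomasz Rzepecki, \emph{On idempotent measure conjecture and decomposition of invariant measures}, arXiv 2511.22945, 2025.

\bibitem{HP}
Ehud Hrushovski and Anand Pillay, \emph{On {NIP} and invariant measures}, J. Eur. Math. Soc. (JEMS) \textbf{13} (2011), no.~4, 1005--1061.

\bibitem{Kh}
Karim Khanaki, \emph{Dependent measures in independent theories}, arXiv 2109.11973, 2021.

\bibitem{KST}
Tam\'{a}s K\H{o}v\'{a}ri, Vera~T. S\'{o}s, and P\'{a}l Tur\'{a}n, \emph{On a problem of {K}. {Z}arankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Pil}
Anand Pillay, \emph{Geometric stability theory}, Oxford Logic Guides, vol.~32, Oxford University Press, New York, 1996.

\bibitem{SB}
Shai Shalev-Shwartz and Shai Ben-David, \emph{Understanding machine learning}, Cambridge University Press, Cambridge, 2014.

\bibitem{Tal}
Michel Talagrand, \emph{Pettis integral and measure theory}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~307.

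\bibitem{VC}
Vladimir~N. Vapnik and Alexey~Ya. Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), no.~2, 264--280.

\end{thebibliography}
\end{document}
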